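# A short construction of Gromov–Witten invariants for general symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Contents.** Introduction · 1 Kuranishi sections and their Euler classes · 2 Families of prestable curves · 3 Cauchy–Riemann operators on degenerating curves · 4 The Banach orbifold of stable curves · 5 The Kuranishi structure · 6 The invariants · References

## Introduction

Counts of pseudo-holomorphic curves entered symplectic topology with Gromov [Gv]. Ruan and Tian [RuTi] made them into invariants in all genera for semi-positive manifolds. In 1996 the positivity assumption was removed by Fukaya and Ono [FuOn], Li and Tian [LiTi], Siebert [Si] and Ruan [Ru]. Siebert's theorem says more than that the invariants exist. It presents the compactified moduli space as the zero set of one section over one Banach orbifold, and the virtual class as the Euler class of that section.

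Later foundations include polyfolds [HWZ] and implicit atlases [Pa]. The most economical existing route to the invariants appears to be that of global Kuranishi charts [AMS1], [AMS2], [HiSw]. It passes through spaces of curves in projective space, reduces the group of framings to a compact group, and imports a gluing theorem from [Pa] or from polyfold theory. It does not produce the ambient orbifold.

The purpose of this paper is to prove all of Siebert's theorem without these steps. No result of [Si] and no gluing theorem is assumed. Apart from textbook material we use Deligne–Mumford theory, Gromov compactness and a weighted Calderón–Zygmund inequality. The comparison with [RuTi] also uses the results that define their invariants.

*Outline of paper.* The argument rests on three observations.

First, the nonlinear operator $\bar\partial_J$ can itself serve as a coordinate on the space of maps, at every map, holomorphic or not. Its values lie in $L^p$-spaces, which are trivialized across a node by a change of variables. One application of the inverse function theorem therefore gives the charts, the Fredholm structure and gluing (Section 3). Convergence of maps has an intrinsic description, so changes of charts need no estimates.

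Second, reparametrization of maps is not differentiable [McWe], but it never has to be differentiated. We fix additional marked points by integral conditions on the map. Moving the points then moves only smooth test measures (Section 4).

Third, every auxiliary object we build has a derivative that turns weakly convergent sequences into convergent ones. This property is visibly independent of charts, and it implies the norm continuity required of a Kuranishi structure (Section 5).

Let $\overline{\mathcal M}_{g,k}$ be the Deligne–Mumford space, taken to be a point if $2g+k<3$. The other terms in the following statement are explained in 1.1, 2.2 and 4.1.

**Theorem 0.1** (Siebert). *Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$, let $J$ be a tame almost complex structure, and let $2<p<\infty$.*

1. *The stable marked complex curves $(C,\mathbf x,u)$ in $M$ of Sobolev class $L^p_1$ form a Banach orbifold $X=\mathcal C(M;p)$. The spaces $\check L^p(C;u^*TM\otimes\bar\Omega_C)$ form a Banach orbibundle $E$ over $X$.*
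2. *The section $s=\bar\partial_J$ of $E$ is an oriented Kuranishi section. Its zero locus $Z$ is the space of stable $J$-holomorphic curves. It is Hausdorff and locally finite dimensional, and its components are compact.*
3. *The localized Euler class of $s$ defines correspondences $H^*(M)^{\otimes k}\to H_*(\overline{\mathcal M}_{g,k})$ that depend only on the symplectic deformation type of $(M,\omega)$.*
4. *For semi-positive $(M,\omega)$ these are the invariants of Ruan and Tian.*

The closest earlier work is [Si] itself. From it we take the weighted norms, the radial stretch of a neck, slices by integrals, the method of proving the Hausdorff property, cut-offs near a compact set, and the bundle of sections of a positive line bundle. That bundle is studied further in [LiSh] and [HiSw]. Siebert also trivializes Sobolev spaces by means of the linear $\bar\partial$-operator, combined with Čech cochains. Our charts are a nonlinear shortcut of this idea.

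The Euler class construction follows [Bs] and [Si]. Our notions of convergence are those of continuous fields [DiDo] and of discrete convergence [Sm], and the contradiction argument in Proposition 3.2 is familiar from Floer theory. Laurent decomposition on necks is also the basis of [RRS]. For global Kuranishi charts, statement 4 was proved by Hirschi [Hi], and codimension two arguments of the kind used in 6.3 are developed in [IoPa].

## 1. Kuranishi sections and their Euler classes

This section recalls the language of [Si] and supplies the little topology we need.

### 1.1 Definitions

All orbifolds are topological. A *Banach orbifold* is a Hausdorff space covered by charts $\hat U/G$. Here $\hat U$ is open in a Banach space on which the finite group $G$ acts linearly, not necessarily faithfully. Changes of charts are local homeomorphisms, defined up to the local groups and equivariant for an identification of stabilizers. An *orbibundle* is locally $\hat U\times E_0$ with a diagonal linear action. Its transition maps are jointly continuous and fibrewise linear.

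**Definition 1.1.** Let $s$ be a section of a Banach orbibundle $E\to X$ with zero locus $Z$.

A *Fredholm structure* is a choice of *distinguished* charts $\hat U=B\times V$ covering $Z$, with trivializations of $E$. We require that $B$ is finite dimensional, and that the partial derivative $D_V\hat s$ exists and is a norm continuous family of Fredholm operators. Restrictions of distinguished charts are distinguished.

A *Kuranishi structure* is a morphism $\tau:F\to E$ from an orbibundle of finite rank defined near $Z$. We require that in distinguished charts $D_V\hat\tau$ exists and is norm continuous, and that $\operatorname{im}\hat\tau$ spans $\operatorname{coker}D_V\hat s$ at the points of $Z$. ⋄

In [Si], continuity of $D_V\hat s$ is required only at the centres of charts. Our bundles $F$ will be complex, with $\tau$ real linear.

By the implicit function theorem with continuous parameters,
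$$\tilde Z=\{(x,f)\in F:\ s(x)+\tau_xf=0\}$$
is an orbifold near $Z\times0$. Its charts are open subsets of $B\times\ker(D_V\hat s+\hat\tau)$. We always shrink $\tilde Z$ to such a neighbourhood. An *orientation* of $s$ is an orientation of $\tilde Z$, and the *index* is $d=\dim\tilde Z-\operatorname{rk}_{\mathbb R}F$.

### 1.2 The Euler class

We use rational Borel–Moore homology [Br]. The fundamental class of a chart $\hat W/G$ is $|G|^{-1}$ times the image of $[\hat W]$. Classes of top degree are determined locally. Removing a closed subset of codimension at least two does not change the top homology.

The fibre coordinate $f$ is a section of $F$ over $\tilde Z$ with zero locus $Z$. The *localized Euler class* is
$$[E,s]=[\tilde Z]\cap f^*\mathrm{Th}(F)\in H_d(Z),$$
where $\mathrm{Th}$ is the Thom class.

**Lemma 1.2.** *Let $\tau_1$ be a Kuranishi structure, and let $\tau_2:F_2\to E$ have the same regularity. The space $\tilde Z_{12}$ belonging to $\tau_1+\tau_2$ is locally $\tilde Z_1\times F_2$. With the product orientation it defines the same class as $\tilde Z_1$.*

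*Proof.* Treat $f_2$ as a further parameter in the implicit function theorem. This gives the product structure, with $f_2$ as second projection. Hence $[\tilde Z_{12}]\cap f_2^*\mathrm{Th}(F_2)=[\tilde Z_1]$ holds locally, and therefore globally. Now cap with $f_1^*\mathrm{Th}(F_1)$. ⋄

Compactness of $Z$ was not used, so the lemma applies over any open subset of $Z$.

## 2. Families of prestable curves

We describe the families of domains and define convergence of forms and maps on them.

### 2.1 Plumbing

Let $(C,\mathbf x)$ be a connected nodal curve of genus $g$ with $k$ distinct smooth marked points. A component is *unstable* if the twisted dualizing sheaf $\omega_C(\mathbf x)$ has degree $\le0$ on it. Let $G$ be a finite group of automorphisms. Let $\mathbf y=(y_1,\dots,y_m)$ be further smooth points, permuted by $G$, such that $(C,\mathbf x,\mathbf y)$ is stable.

The Kuranishi family $\Gamma\to B$ of $(C,\mathbf x,\mathbf y)$, with fibres $C_b$ and $C_0=C$, is obtained by plumbing ([ACG, Ch. XI], [RoSa]). One deforms the normalization, chooses holomorphic coordinates $z,w$ on the two branches of each node, and glues in the neck
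$$\Sigma_t=\{zw=t,\ |z|,|w|<1\}.$$
By averaging we arrange that $G$ acts linearly on $B$ and permutes the coordinates up to roots of unity. Parallel transport along rays, for an invariant connection, trivializes the family of normalizations smoothly, respecting $G$, the coordinates and the marked points. So $C_b$ minus the circles $|z|=|w|$ is identified, as a smooth surface, with $C$ minus the discs $|z|,|w|\le|t|^{1/2}$. We shrink $B$ freely.

We use two facts from Deligne–Mumford theory ([DeMu, Thm. 1.11], [ACG], [RoSa]).

**(U)** The family is universal at each of its points. That is, an isomorphism from a fibre of a holomorphic family of stable curves to $C_b$ extends locally, in a unique way, to a pull-back diagram. In particular any point of $B$ can be made the centre.

**(P)** Isomorphisms between the fibres of two holomorphic families of stable curves form an analytic space, finite and unramified over the product of the bases. In particular, isomorphisms between convergent sequences of fibres have a subsequence converging uniformly to an isomorphism.

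Suppose $\Gamma'\to B'$ is another plumbing family and $\psi$ is an isomorphism from one of its fibres to a fibre of $\Gamma$, respecting only $\mathbf x$. By (U) and (P), the isomorphisms near $\psi$ are parametrized holomorphically by the pairs
$$(b',\mathbf y'),\qquad b'\in B',\quad \mathbf y'\in (C'_{b'})^m\ \text{ near }\psi^{-1}(\mathbf y).\tag{2.1}$$
The isomorphism $\psi_{\mathbf y'}$ belonging to such a pair sends $\mathbf y'$ to $\mathbf y$.

### 2.2 Sobolev spaces in families

On $\Sigma_t$ use the metric induced from $\mathbb C^2$ and put $r=(|z|^2+|w|^2)^{1/2}$. Extend both continuously over $\Gamma$, with $r>0$ off the nodes. For 1-forms $\alpha$ and continuous functions $f$ on $C_b$ set
$$\|\alpha\|=\Big(\int_{C_b}|\alpha|^p\,r^{-1}dA\Big)^{1/p},\qquad \|f\|_1=\|f\|_\infty+\|df\|.$$
These norms define the spaces $\check L^p$ and $\check L^p_1$ of [Si].

On a neck, $\|\alpha\|$ is the $L^p$-norm of $r^{-\delta}\alpha$ for the cylindrical metric $|dz/z|^2$, where $\delta=1-1/p$. The functions $z,w$ generate the ideal of the nodal locus, and $dz/z$ generates the dualizing sheaf. Hence isomorphisms of families, also after base change, distort the norms by locally bounded factors.

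The set $\{r\le\varepsilon\}$ has measure $O(\varepsilon)$. Morrey's inequality on cylinders of unit length and a geometric series give, uniformly in $t$,
$$\operatorname{osc}_{\{r\le\varepsilon\}}f\le c\,\varepsilon^\delta\,\|df\|_{\{r\le2\varepsilon\}}.\tag{2.2}$$

**Definition 2.1.** A *test form* is a continuous relative 1-form on $\Gamma$ that vanishes near the nodes. Let $b_i\to b$, and consider forms and functions on $C_{b_i}$ and $C_b$.

- $\alpha_i\to\alpha$ means that for each $\varepsilon>0$ there is a test form $\beta$ with $\|\alpha-\beta\|<\varepsilon$ and $\limsup\|\alpha_i-\beta\|<\varepsilon$.
- $\alpha_i\rightharpoonup\alpha$ means that $\|\alpha_i\|$ is bounded and $\int\alpha_i\wedge\beta\to\int\alpha\wedge\beta$ for all test forms $\beta$.
- $f_i\to f$ means that $f_i$ converges uniformly to $f$ and $df_i\to df$.
- $f_i\rightharpoonup f$ means that $f_i$ converges uniformly to $f$ and $\|f_i\|_1$ is bounded.

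Uniform convergence means that $f_i(z_i)\to f(z)$ whenever $z_i\to z$ in $\Gamma$. ⋄

Any set of test forms that is dense on the limit fibre gives the same notions. They are therefore **invariant under isomorphisms of families**. The following rules are immediate.

- If $\alpha_i\to\alpha$, then $\alpha_i'\to\alpha$ if and only if $\|\alpha_i-\alpha_i'\|\to0$.
- Multiplication by a uniformly convergent sequence of functions preserves both kinds of convergence of forms.
- Uniformly bounded forms converge if they converge locally uniformly off the nodes.

**Lemma 2.2.**

(a) *There are equivariant, type preserving isomorphisms $\Theta_b$ from the $\check L^p$-forms on $C_b$ to those on $C$. They and their inverses are uniformly bounded. They turn $\to$ and $\rightharpoonup$ into norm convergence and weak convergence.*

(b) *If $b_i\to b$ and $\|f_i\|_1$ is bounded, then a subsequence satisfies $f_i\rightharpoonup f$ for some $f\in\check L^p_1(C_b)$. Moreover, $f_i\rightharpoonup f$ implies $df_i\rightharpoonup df$.*

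(c) *Every $f\in\check L^p_1(C_b)$ is the limit, as $b'\to b$, of functions on $C_{b'}$.*

*Proof.* (a) Fix a smooth function $h$ equal to $1$ near $0$ and to $0$ on $[\frac12,1]$. Define $\iota_b:C\setminus\{\text{nodes}\}\to C_b$ as the identity outside the coordinate discs, and inside them by
$$\rho e^{i\varphi}\mapsto(\rho+|t|^{1/2}h(\rho))\,e^{i\varphi}.$$
This is a diffeomorphism onto the complement of the circles $|z|=|w|$. It distorts the measure, which is comparable to $d\rho\,d\varphi$, by bounded factors.

Cover $\iota_b$ by a complex linear map of tangent bundles: $\partial_z\mapsto\partial_z$ and $\partial_w\mapsto\partial_w$ in the discs, and the complex linear part of the identity outside. Let $\Theta_b$ be the pull-back by this map. The bounds and equivariance are clear. The inverse and the adjoint of $\Theta$ take test forms on $C$ to test forms on $\Gamma$, and the forms so obtained are dense on every fibre. This proves the last claim.

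(b) By (2.2) and Morrey's inequality the $f_i$ are equicontinuous, so Arzelà–Ascoli applies. By (a) and reflexivity, $df_i$ has weak limit points. Each of them equals $df$ off the nodes.

(c) Make $f$ constant near each node by a cut-off at scale $r\approx\varepsilon$. By (2.2) this changes $f$ by at most $c\|df\|_{\{r\le4\varepsilon\}}$ in norm, which tends to $0$. After mollifying, $f$ extends to a smooth function on $\Gamma$ that is constant near these nodes. Conclude by a diagonal argument. ⋄

Embed $M\subset\mathbb R^N$, and regard all vector bundles as subbundles of trivial ones. The definitions above then apply to maps and to sections. Put
$$\mathcal X=\{x=(b,u):u\in\check L^p_1(C_b;M)\},\qquad T_x=\check L^p_1(u^*TM),\qquad E_x=\check L^p(u^*TM\otimes\bar\Omega).$$
The map $x\mapsto(b,u\circ\iota_b,\Theta_b\,du)$ shows that $\to$ is the convergence of a separable metric on $\mathcal X$. For fixed $b$ the maps $u$ form a smooth Banach manifold with tangent spaces $T_x$.

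Near $x_0=(0,u_0)$ define $\Theta_x:E_x\to E_0:=E_{x_0}$ as $\Theta_b$ followed by the complex linear part of the orthogonal projection $T_{u(\iota_bz)}M\to T_{u_0(z)}M$. This trivialization has all the properties in Lemma 2.2(a). It is equivariant if $G$ fixes $u_0$.

## 3. Cauchy–Riemann operators on degenerating curves

This section contains the analysis: one estimate on the neck, its linear consequence, and the nonlinear chart.

### 3.1 The neck estimate

Let $\mathcal T$ be the Cauchy transform on the unit disc, so that $\bar\partial\mathcal T=\mathrm{Id}$. By [St], the singular integral $\partial\mathcal T$ is bounded on $L^p(|z|^{a}dA)$ for $-2<a<2(p-1)$. Taking $a=-1$, and using $p>2$ for the supremum, we see that $\mathcal T:\check L^p\to\check L^p_1$ is bounded.

**Lemma 3.1.** *The operator $\bar\partial:\check L^p_1(\Sigma_0)\to\check L^p(\Sigma_0;\bar\Omega)$ is onto. There is a constant $c$, independent of $t$, such that every $f\in\check L^p_1(\Sigma_t)$ supported in $\{|z|,|w|\le\frac12\}$ satisfies*
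$$\|df\|\le c\,(\|\bar\partial f\|+\|f\|_\infty).$$

*Proof.* Split a $(0,1)$-form on $\Sigma_t$ as $\alpha=\alpha_++\alpha_-$, with parts supported where $|z|>|w|$ and where $|w|>|z|$. On the first half $|z|\le r\le\sqrt2|z|$, so $\alpha_+$ has comparable norm as a form on the $z$-disc. Let $f_+$ be the pull-back of $\mathcal T\alpha_+$ by $z$. Since $r\ge|z|$ on all of $\Sigma_t$, the cylindrical form of the norm shows that this pull-back does not increase norms. Define $f_-$ likewise. Then $\bar\partial(f_++f_-)=\alpha$ and $\|f_\pm\|_1\le c\|\alpha\|$.

Now take $\alpha=\bar\partial f$. The function $h=f-f_+-f_-$ is holomorphic, with $\|h\|_\infty\le\|f\|_\infty+c\|\alpha\|$. Its Laurent series is $\sum_{j\ge0}a_jz^j+\sum_{j\ge1}a'_jw^j$, and all coefficients are bounded by $\|h\|_\infty$. Thus $|dh|\le c\|h\|_\infty$ on $\{|z|,|w|\le\frac12\}$, a set of bounded measure. ⋄

### 3.2 Linear operators

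Let $W\to\Gamma\times M$ be a complex vector bundle with a complex connection $\nabla$, and let $W_x$ be its pull-back by the graph of $u$. Consider
$$D_x=\nabla^{0,1}+A_x:\ \check L^p_1(W_x)\longrightarrow\check L^p(W_x\otimes\bar\Omega).$$
Here $A_x$ is a real linear term of order zero, of class $\check L^p$, depending continuously on $x$. By Lemma 2.2(b), $x_i\to x$ and $\xi_i\rightharpoonup\xi$ imply $D_{x_i}\xi_i\rightharpoonup D_x\xi$.

**Proposition 3.2.**

(a) *For $x$ near $x_0$ we have $\|\xi\|_1\le c\,(\|D_x\xi\|+\|\xi\|_\infty)$.*

(b) *$D_x$ is Fredholm of real index $2(\deg W_x+(1-g)\operatorname{rk}W)$.*

(c) *Let $\lambda_x$ be linear maps from $\check L^p_1(W_x)$ to a fixed finite dimensional space, continuous with respect to $\rightharpoonup$. Let $q_x$ be a continuous family of linear maps from a fixed finite dimensional space to $\check L^p(W_x\otimes\bar\Omega)$. Suppose that*
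$$(\xi,e)\longmapsto(D_x\xi+q_xe,\ \lambda_x\xi)$$
*is invertible at $x_0$. Then it is invertible near $x_0$. The inverses are uniformly bounded and preserve $\rightharpoonup$.*

*Proof.* (a) Cover $\Gamma$ near $C$ by finitely many families of discs and necks, so small that over each of them all nearby graphs lie in one complex trivialization of $W$. There $D_x=\bar\partial+A'_x$ with $\|A'_x\|$ bounded. Apply Lemma 3.1, or the ordinary Calderón–Zygmund inequality, to the pieces of $\xi$ in a partition of unity. All error terms are bounded by $c\|\xi\|_\infty$.

(b) Terms of order zero are compact by Lemma 2.2(b). Approximating $u$ by a map that is smooth on each component, we may thus assume that $D_x$ is the $\bar\partial$-operator of a holomorphic bundle. By Lemma 3.1 the complex $\check L^p_1\to\check L^p$ is a fine resolution of its sheaf of holomorphic sections. So kernel and cokernel are $H^0$ and $H^1$, and Riemann–Roch applies.

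(c) Suppose there is no uniform lower bound near $x_0$. Then there are $x_i\to x_0$ and unit vectors $(\xi_i,e_i)$ whose images tend to $0$. A subsequence converges weakly to an element of the kernel at $x_0$, that is, to $0$. Hence $\|\xi_i\|_\infty$, $|e_i|$ and $\|D_{x_i}\xi_i\|$ tend to $0$, contradicting (a).

The index is locally constant by (b), hence zero, so the operators are invertible. If the right hand sides converge weakly, the solutions are bounded. Each of their weak limit points solves the limit equation, whose solution is unique. ⋄

### 3.3 The operator $\bar\partial_J$ as a coordinate

**Definition 3.3.** Let $\phi$ be a map on an open subset of $\mathcal X$, with values in a Banach space or in the 1-forms on $C_b$. We call $\phi$ *tame* if it is continuous, of class $C^1$ in $u$, and
$$x_i\to x,\quad\xi_i\rightharpoonup\xi\quad\Longrightarrow\quad d\phi_{x_i}(\xi_i)\to d\phi_x(\xi).$$
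Here $d$ always denotes the derivative with $b$ fixed. ⋄

The basic examples are
$$x\mapsto b,\qquad x\mapsto\int_{C_b}\beta(\,\cdot\,,u(\cdot)),\qquad x\mapsto\nu(\,\cdot\,,u(\cdot)).\tag{3.1}$$
Here $\beta$ is a relative 2-form and $\nu$ a relative 1-form, both smooth on $\Gamma\times M$ and vanishing near the nodes. They may also depend smoothly on finitely many tame parameters. These maps are tame because $\rightharpoonup$ includes uniform convergence. For the same reason $\Theta_x$ takes tame sections of $E$ to tame maps into $E_0$.

A *moment* is a function $\int_C\langle u-u_0,\beta\rangle$, where $\beta$ is a smooth $\mathbb R^N$-valued 2-form on $C$ vanishing near the nodes. By 2.1 it is defined for small $b$, and it is of type (3.1). The derivatives of moments separate the points of $T_{x_0}$.

Put $\sigma(x)=\Theta_x\bar\partial_Ju\in E_0$. Pointwise this is linear in $du$, with coefficients that are smooth in $u$. So $\sigma$ is continuous, and smooth for fixed $b$. Its derivative is $d\sigma_x=\Theta_xD_x$, with $D_x$ as in 3.2 for $W=TM$.

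**Proposition 3.4.** *Let $\ell:\mathcal X\to K$ be a finite system of moments such that $d\ell:T_{x_0}\to K$ is onto, and injective on $\ker D_{x_0}$. Let $Q\subset E_0$ be a complement of $D_{x_0}(\ker d\ell)$, and put $V=K\times E_0/Q$. Then*
$$\Phi(x)=\big(b,\ \ell(x),\ \sigma(x)-\sigma(x_0)\bmod Q\big)$$
*is a homeomorphism from a neighbourhood of $x_0$ onto a neighbourhood of $0$ in $B\times V$. It is a diffeomorphism for each fixed $b$, and $d\Phi^{-1}$ preserves $\rightharpoonup$.*

*Proof.* The space $Q$ is finite dimensional, and $(\xi,e)\mapsto(D_{x_0}\xi+e,\ d\ell\,\xi)$ is an isomorphism $T_{x_0}\oplus Q\to E_0\oplus K$. Apply Proposition 3.2(c) with $q_x=\Theta_x^{-1}|_Q$. It shows that $d\Phi_x:T_x\to V$ is invertible near $x_0$, with uniformly bounded inverses that preserve $\rightharpoonup$.

Let $\pi$ be the nearest point projection onto $M$. By Lemma 2.2(c) and composition with $\pi$ there are maps $u_b\to u_0$. Use $\xi\mapsto\pi(u_b+\xi)$, for $\xi\in T_{(b,u_b)}$, as a coordinate for fixed $b$. Since $\|\xi\|_\infty\le\|\xi\|_1$, the second derivative of $\Phi$ is bounded on a ball of fixed radius, uniformly in $b$.

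The inverse function theorem now gives $\varepsilon,\varepsilon'>0$, independent of $b$, with the following property. On the ball $\|\xi\|_1<\varepsilon$ the map $\Phi$ is a uniformly bi-Lipschitz diffeomorphism, and its image contains the $\varepsilon'$-ball about $\Phi(b,u_b)$.

The union of these $\varepsilon$-balls contains an open neighbourhood $\mathcal U$ of $x_0$. As $\Phi(b,u_b)\to0$, all points near $0$ have preimages. By the Lipschitz bound these tend to $x_0$ as the point tends to $0$. So after shrinking $\mathcal U$, the map $\Phi$ is a continuous bijection from $\mathcal U$ to an open set.

Finally let $\Phi(x_i)\to\Phi(x)$. By Lemma 2.2(c) choose $x_i'\to x$ over the same points $b_i$. Then $\Phi(x_i)-\Phi(x_i')\to0$, so $\|u_i-u_i'\|_1\to0$ and $x_i\to x$. ⋄

**Corollary 3.5.** *In the coordinates $\Phi$, a family of operators $L_x$ from $T_x$ to a Banach space is norm continuous if it turns $\rightharpoonup$ into $\to$. In particular, tame maps have norm continuous derivative $D_V$. The same holds for $\sigma$, and $D_V\sigma$ is Fredholm.*

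*Proof.* Let $x_i\to x$, and put $L_i=L_{x_i}d\Phi_{x_i}^{-1}$ and $L=L_xd\Phi_x^{-1}$. Since $V$ is reflexive, any bounded sequence in $V$ has a subsequence $v_i\rightharpoonup v$. Both $L_iv_i$ and $Lv_i$ then converge to $Lv$. Hence $\|L_i-L\|\to0$.

Let $\varpi:E_0\to Q$ be a projection. The map $(1-\varpi)\sigma$ is affine in the coordinates. The map $\varpi\sigma$ is tame, because $d\sigma$ preserves $\rightharpoonup$ and $\dim Q<\infty$. ⋄

**Remark 3.6.** The proofs in 3.2 and 3.3 use only that the data depend continuously on $b$. So $J$, varying in the $C^\infty$-topology, may be adjoined to $B$ as a further parameter. We may also replace $B$ by any metric space mapping to it. ⋄

**Lemma 3.7.** *Let $b_i\to b$ and $J_i\to J$. Suppose that maps $u_i$ of class $\check L^p_1$ converge uniformly to $u\in\check L^p_1$, and that $\bar\partial_{J_i}u_i\to\bar\partial_Ju$. Then $u_i\to u$.*

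*Proof.* Choose $u_i'\to u$ on $C_{b_i}$, and write $u_i=\pi(u_i'+\xi_i)$ with $\xi_i$ tangent along $u_i'$ and $\|\xi_i\|_\infty\to0$. Then $du_i=du_i'+\nabla\xi_i+O(|\xi_i|)(|du_i'|+|\nabla\xi_i|)$. Therefore
$$\|\nabla^{0,1}\xi_i\|\le\|\bar\partial_{J_i}u_i-\bar\partial_Ju_i'\|+o(1)(1+\|\xi_i\|_1).$$
The first term on the right tends to $0$. Proposition 3.2(a) gives $\|\xi_i\|_1\to0$. ⋄

## 4. The Banach orbifold of stable curves

We now remove the additional points $\mathbf y$, and prove statement 1 and the topological part of statement 2.

### 4.1 Stable curves and their isomorphisms

As in [Si], a triple $(C,\mathbf x,u)$ with $u\in\check L^p_1(C;M)$ is a *stable curve of class $L^p_1$* if $u$ has positive area on every unstable component. This means that $du$ has rank two on a set of positive measure there.

Stability is an open condition in $\mathcal X$. Indeed, an unstable component of a nearby fibre is a smoothing of a subcurve on which $\omega_C(\mathbf x)$ has degree $\le0$. That subcurve contains an unstable component, and the area of a compact piece of it varies continuously.

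From now on $\mathcal X$ contains only stable curves. Let $X$ be the set of isomorphism classes of stable curves, with the quotient topology from the disjoint union of all $\mathcal X$. Isomorphisms are required to respect $\mathbf x$ and $u$, but not $\mathbf y$.

**Lemma 4.1.** *Let $x_i\to x$ in $\mathcal X$ and $x_i'\to x'$ in $\mathcal X'$, and let $\psi_i:x_i\to x_i'$ be isomorphisms. Then a subsequence converges uniformly to an isomorphism $x\to x'$. The group $\operatorname{Aut}(x)$ is finite.*

*Proof.* The maps $u,u'$ have infinite image on each unstable component. Choose three points on each such component of $x$ and of $x'$, forming tuples $\mathbf p$ and $\mathbf p'$. We require that all their images in $M$ are distinct, and distinct from the images of the nodes and marked points of both curves. Extend these points to nearby fibres.

After passing to a subsequence, $\psi_i(\mathbf p)\to\mathbf q'$ and $\psi_i^{-1}(\mathbf p')\to\mathbf q$. Uniform convergence gives $u'(\mathbf q')=u(\mathbf p)$ and $u(\mathbf q)=u'(\mathbf p')$. So the markings $(\mathbf x,\mathbf p,\mathbf q)$ and $(\mathbf x',\mathbf q',\mathbf p')$ consist of distinct smooth points and make both limit domains stable. Now apply (P).

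In particular $\operatorname{Aut}(x)$ is a compact Lie group. An element of its Lie algebra is a holomorphic vector field $v$ with $du(v)=0$. It vanishes on the stable components. On each unstable one it vanishes on a set of positive measure, hence identically. ⋄

### 4.2 Slices

Fix a stable curve $x_0=(C,\mathbf x,u_0)$ and put $G=\operatorname{Aut}(x_0)$. On each unstable component choose three non-special Lebesgue points of $du_0$ at which $du_0$ has rank two. Let $\mathbf y$ be the union of their $G$-orbits, and form the plumbing family.

Let $\pi_j:\mathbb R^N\to T_{y_j}C$ be the left inverse of $du_0(y_j)$ that vanishes on the orthogonal complement of its image. Let $\mu_j$ be smooth probability measures, permuted by $G$, supported in the $\varepsilon$-disc about $y_j$ and of density $O(\varepsilon^{-2})$. We obtain an equivariant system of moments
$$\Lambda(b,u)=\Big(\pi_j\int(u-u_0)\,\mu_j\Big)_j\in\bigoplus_jT_{y_j}C.$$

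Given a curve with a map $u$, move the additional points to $\mathbf y'$ and transport $u$ by the isomorphism $\psi_{\mathbf y'}$ of (2.1). The value of $\Lambda$ becomes
$$\Big(\pi_j\Big(\int u\,\psi_{\mathbf y'}^*\mu_j-\int u_0\,\mu_j\Big)\Big)_j.\tag{4.1}$$
The forms $\psi^*_{\mathbf y'}\mu_j$ depend smoothly on $\mathbf y'$. So (4.1) is smooth in $\mathbf y'$ and affine in $u$, and all its derivatives are continuous under uniform convergence of $u$. Write $\partial_{\mathbf y}\Lambda$ for its derivative in $\mathbf y'$.

At $x_0$, the derivative of $\psi_{\mathbf y'}^{-1}$ in a direction $\dot{\mathbf y}$ is a smooth vector field $v$ near the $y_j$. It is independent of $\varepsilon$ and satisfies $v(y_j)=\dot y_j$. By the Lebesgue property,
$$\partial_{\mathbf y}\Lambda(\dot{\mathbf y})_j=\pi_j\int du_0(v)\,\mu_j\longrightarrow\dot y_j\qquad(\varepsilon\to0).$$
Fix $\varepsilon$ so small that $\partial_{\mathbf y}\Lambda$ is invertible at $x_0$, and hence near $x_0$. Near the $y_j$ the sections $du_0(v)$ are $L^1$-limits of elements of $T_{x_0}$, so $d\Lambda$ is onto.

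Choose an equivariant system of moments $\ell'$ whose derivative is injective on $\ker D_{x_0}$. Compose it with an equivariant projection onto $K'=d\ell'(\ker d\Lambda)$. Then $\ell=(\Lambda,\ell')$ satisfies the hypothesis of Proposition 3.4. For invariant $Q$ the map $\Phi$ is equivariant. It identifies a small invariant neighbourhood
$$\hat U\subset\{\Lambda=0\}$$
of $x_0$ with an open box in the linear $G$-space $B\times(K'\times E_0/Q)$.

**Lemma 4.2.** *Let $x$ be a point of any $\mathcal X'$, and let $\psi$ be an isomorphism from $x$ to a point of $\hat U$. Every $x'$ near $x$ has a unique isomorphism near $\psi$ to a point of $\hat U$. That point depends continuously on $x'$, and the preimage $\mathbf y(x')$ of $\mathbf y$ is a tame function of $x'$.*

*Proof.* By (2.1) we have to find $\mathbf y'$ such that (4.1) vanishes. The implicit function theorem gives a unique continuous solution $\mathbf y(x')$. Its derivative is
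$$d\mathbf y(\xi)=-(\partial_{\mathbf y}\Lambda)^{-1}\Big(\pi_j\int\xi\,\psi_{\mathbf y(x')}^*\mu_j\Big)_j,$$
so it is tame. The transported curve depends continuously on $x'$ because convergence is invariant under isomorphisms of families. ⋄

### 4.3 Charts and the zero locus

We use Gromov compactness in the following form ([Gv], [Hu], [FuOn, §11]).

**(G)** Let $J_i\to J$ with $J$ tame. Every sequence of stable $J_i$-holomorphic curves of class $R\in H_2(M;\mathbb Z)$, genus $g$ and with $k$ marked points has a subsequence represented in one plumbing family by $(b_i,u_i)$. Here $b_i\to0$, and $u_i$ converges uniformly to a stable $J$-holomorphic map.

**Theorem 4.3.** *The space $X$ is a Banach orbifold with charts $\hat U/G$, the $E_x$ form an orbibundle, and $s=\bar\partial_J$ is a section. The charts satisfy the conditions for a Fredholm structure. The zero locus $Z$ is locally finite dimensional and is the disjoint union of the compact open subsets $Z_{R,g,k}$.*

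*Proof.* By Lemma 4.2 the map $\hat U\to X$ is open.

Suppose $x_i,x_i'\to x_0$ in $\hat U$ are related by isomorphisms $\psi_i$. By Lemma 4.1 a subsequence converges to some $\gamma\in G$. By the uniqueness in Lemma 4.2, $\psi_i$ is then given by the action of $\gamma$ for large $i$. So after shrinking $\hat U$, all isomorphisms between its points come from $G$, and $\hat U/G\to X$ is an open embedding.

If two points of $X$ have no disjoint neighbourhoods, they are limits of isomorphic sequences, and they coincide by Lemma 4.1. Thus $X$ is Hausdorff.

Lemma 4.2 provides the changes of charts. Its uniqueness statement shows that they are invertible, equivariant and compatible with composition. The trivializations $\Theta_x$ are compatible because convergence in $E$ is intrinsic. The section is given by $\hat s=\sigma|_{\hat U}$, and Corollary 3.5 applies to it.

By elliptic regularity, $Z$ consists of the stable $J$-holomorphic curves. Conversely such curves are smooth on each component and have positive area where they are not constant, so they all lie in $X$. In a chart centred on $Z$ the zero locus is contained in $B\times K'\times0$.

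The data $(R,g,k)$ are locally constant. By (G) and Lemma 3.7, $Z_{R,g,k}$ is sequentially compact. It is also Lindelöf, because countably many of the separable metric spaces $\mathcal X$ cover $X$. Hence it is compact. ⋄

## 5. The Kuranishi structure

Fix $(R,g,k)$ and write $Z$ for $Z_{R,g,k}$. We construct $F$ and $\tau$ and orient the section.

An object on $X$ is called *tame* if its pull-back to every $\mathcal X$ is tame. For a bundle of finite rank this means that it has local frames with tame transition matrices. For a morphism to $E$ it means that these frames go to tame sections.

Everything rests on one observation. *An expression of type (3.1) on a chart $\hat U$ is tame on every $\mathcal X'$.* Indeed, its pull-back by Lemma 4.2 is again of type (3.1), with $\mathbf y(x')$ as an additional tame parameter.

### 5.1 A bundle with faithful fibres

Approximating and rescaling $\omega$, we find an integral symplectic form taming $J$. Let $L\to M$ be a complex line bundle with connection whose first Chern class is the class of this form. Put
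$$W=(L^{\otimes3}\otimes\omega_{\Gamma/B}(\mathbf x))^{\otimes4},\qquad H_x=\ker\big(\nabla^{0,1}\text{ on }\check L^p_1(W_x)\big).$$
On $\omega_{\Gamma/B}(\mathbf x)$ we use a connection inducing the holomorphic structure. Thus $H_x$ depends only on the curve $x$, and not on the family.

**Lemma 5.1.** *Near $Z$ the $H_x$ form a tame complex orbibundle. For $a\in Z$ the group $\operatorname{Aut}(a)$ acts faithfully on $H_a$. On a chart centred at $a$ there is a tame equivariant trivialization $\lambda_x:H_x\to H_a$.*

*Proof.* Let $a=(C,\mathbf x,u)\in Z$, and let $e$ be the degree of $u^*L^3\otimes\omega_C(\mathbf x)$ on a component. The degree of $u^*L$ is nonnegative, and positive on unstable components. Hence $e\ge1$ and $e\ge\deg\omega_C$.

For smooth points $z_1,z_2$ the bundle $\omega_C\otimes W_a^{-1}(z_1+z_2)$ therefore has degree at most $e-4e+2<0$ on each component. By Serre duality, $H^1(W_a(-z_1-z_2))=0$ and $H^1(W_a)=0$. So $\nabla^{0,1}$ is onto, and $H_a$ separates smooth points. The latter implies faithfulness.

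Now let $x_1$ be a point of any $\mathcal X$ at which $\nabla^{0,1}$ is onto. Choose a smooth relative 2-form $\beta$ on $\Gamma\times M$, with values in $\operatorname{Hom}(W,H_{x_1})$ and vanishing near the nodes, such that
$$\lambda_xf=\int_{C_b}\beta(\,\cdot\,,u)f$$
is the identity on $H_{x_1}$. At the centre of a chart we make $\beta$ equivariant by averaging. By Proposition 3.2(c), $(\nabla^{0,1},\lambda_x)$ is invertible near $x_1$. So $\lambda_x$ trivializes $H$, and the resulting frame sections $f(x)$ are continuous for $\rightharpoonup$.

For fixed $b$ they are smooth in $u$, since they are obtained by inverting a smooth family of operators. If $\Omega$ is the curvature of $W$, the covariant derivative $\dot f$ in the direction $\xi$ satisfies
$$\nabla^{0,1}\dot f=-(\Omega(\xi,du)f)^{0,1},\qquad\lambda_x\dot f=-\int(\nabla_\xi\beta)f.$$
If $x_i\to x$ and $\xi_i\rightharpoonup\xi$, the right hand sides converge. Hence $\dot f_i\rightharpoonup\dot f$.

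It follows that $\int\beta'(\,\cdot\,,u)f(x)$ is tame for any other $\beta'$, even one depending on tame parameters. This covers the transition matrices, as well as the pull-back of $\lambda$ from a chart. ⋄

### 5.2 The morphism

**Proposition 5.2.** *There is a tame morphism $\tau:F\to E$, with $F$ complex, that is a Kuranishi structure for a suitable set of distinguished charts.*

*Proof.* Let $a\in Z$, with chart $U=\hat U/G$. Forms that are smooth and vanish near the nodes are dense in $E_a$. So there is a finite dimensional invariant space $Q_a$ of such forms spanning $\operatorname{coker}D_V\hat s(a)$. Extend its elements, linearly and equivariantly, to forms $\nu(\,\cdot\,,u)$ as in (3.1), and take $(0,1)$-parts. This gives tame sections $\nu_q$ of $E$ over $\hat U$, for $q\in Q_a$.

The dual of the faithful representation $H_a$ contains a free orbit, and polynomials restrict onto all functions on that orbit. Hence the regular representation is a quotient of a sum of tensor powers of $H_a$, and the same is true of $Q_a$. Let $F^a$ be the corresponding sum of tensor powers of the bundle $H$. Using $\lambda$ we get a tame equivariant surjection $\theta:F^a|_{\hat U}\to Q_a$.

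It remains to cut off. The function $\rho=|b|^2+|\ell'|^2$, for invariant Euclidean norms, is tame on $U$. Since $Z\cap\hat U\subset B\times K'\times0$, the set $Z\cap\{\rho\le\varepsilon\}\subset U$ is compact for small $\varepsilon$. Separate it from the compact set $Z\setminus U$ by disjoint open sets $O_1\subset U$ and $O_2$.

Let $\chi$ be a smooth function with $\chi(0)=1$ that vanishes on $[\varepsilon,\infty)$. Define
$$\tau^a(f)=\chi(\rho)\,\nu_{\theta(f)}\ \text{ on }O_1,\qquad\tau^a=0\ \text{ on }O_2\cup\{x\in U:\rho>\varepsilon\}.$$
These definitions agree on overlaps, and the open sets cover $Z$. So $\tau^a$ is a tame morphism on a neighbourhood of $Z$.

By Corollary 3.5, $\tau^a$ spans the cokernel on a smaller chart $\hat U_a$ about $a$. Finitely many $\hat U_a$ cover $Z$. Declare them distinguished and put $F=\bigoplus F^a$ and $\tau=\sum\tau^a$. Since $\tau$ is tame, Corollary 3.5 gives the required regularity in every chart. ⋄

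Call a tame morphism from a complex bundle *admissible* if at each point of $Z$ it spans the cokernel in some chart. Sums of admissible morphisms are admissible.

### 5.3 Orientation and index

Let $\tau$ be admissible. We first keep the additional points. For any $\mathcal X$ let $\mathcal N$ be the set of solutions $(x,f)$ of $s(x)+\tau_xf=0$ with $x\in\mathcal X$, near $f=0$.

The derivative $\mathcal D:T_x\oplus F_x\to E_x$ of this equation is onto. By Proposition 3.4 and the implicit function theorem, $\mathcal N$ is locally a product over $B$. Its fibres are $C^1$-manifolds whose tangent spaces $\ker\mathcal D$ vary continuously in the coordinates $\Phi$.

The difference between $\mathcal D$ and the complex linear operator $\mathcal D^{\mathbb C}=(\nabla^{0,1},0)$ turns $\rightharpoonup$ into $\to$. By Corollary 3.5, the segment joining them is a norm continuous family of Fredholm operators in these coordinates. Transport the complex orientation of the determinant line of $\mathcal D^{\mathbb C}$ along the segment, as in [McSa, App. A.2]. This orients $\ker\mathcal D$.

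The complex orientation varies continuously. To see this, add a finite dimensional complex subspace of $E_0$ to make $\mathcal D^{\mathbb C}$ onto. The kernels then form a vector bundle of finite rank. Multiplication by $i$ on it is weakly continuous, hence continuous.

So the fibres of $\mathcal N\to B$ are oriented continuously, by a rule that refers only to the curve. Together with the complex orientation of $B$ this orients $\mathcal N$.

By (U) and Lemma 4.2, moving the additional points identifies $\mathcal N$ locally with the product of a chart of $\tilde Z$ and an open subset of $C^m$. Orient $\tilde Z$ so that this identification preserves orientation.

Adding further points replaces $B$ by a holomorphic submersion over $B$, whose fibres are the positions of the new points. It pulls back $\mathcal N$ with its fibre orientation. So it does not change the orientation induced on $\tilde Z$. Any two systems of points can be moved slightly to be disjoint and then compared with their union. The orientation of $\tilde Z$ is therefore independent of the chart and invariant under the local groups.

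Since $\dim_{\mathbb C}B=3g-3+k+m$, Proposition 3.2(b) gives the index
$$d=2\big(c_1(M)\cdot R+(n-3)(1-g)+k\big).$$
This completes the proof of statements 1 and 2 of Theorem 0.1.

## 6. The invariants

It remains to show that the Euler class is independent of choices, and to identify it in the semi-positive case.

### 6.1 Definition

**Proposition 6.1.** *The class $\mathcal{GW}^J_{R,g,k}=[E,s]\in H_d(Z_{R,g,k})$ is the same for all admissible $\tau$.*

*Proof.* Compare $\tau_1$ and $\tau_2$ with $\tau_1+\tau_2$. Being tame, each has the regularity required in the charts belonging to the other. Adding a complex summand multiplies the determinant lines in 5.3 by the same complex factor all along the segment. So the orientation of 5.3 on $\tilde Z_{12}$ is the product orientation of Lemma 1.2, in either order. ⋄

Evaluation at $\mathbf x$ is a continuous map $\mathrm{ev}:X\to M^k$. Stabilization is holomorphic in families [Kn], and so gives a continuous map $\mathrm{st}:X\to\overline{\mathcal M}_{g,k}$. The *GW-correspondences* are
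$$\alpha_1\otimes\dots\otimes\alpha_k\longmapsto\mathrm{st}_*\big(\mathcal{GW}^J_{R,g,k}\cap\mathrm{ev}^*(\alpha_1\times\dots\times\alpha_k)\big).$$
They are determined by the image of $\mathcal{GW}^J_{R,g,k}$ in the homology of $Y=\overline{\mathcal M}_{g,k}\times M^k$.

### 6.2 Deformation invariance

**Theorem 6.2.** *The GW-correspondences depend only on the deformation type of $(M,\omega)$.*

*Proof.* The construction is natural for diffeomorphisms. A path of symplectic forms is covered by a path of tame almost complex structures, with prescribed ends. So it suffices to show that the class in $H_d(Y)$ is locally constant in $J$.

Take $\tau$ and the distinguished charts for $J$, and adjoin a nearby structure $J'$ as a parameter (Remark 3.6). Replace $\tau$ by its $J'$-antilinear part, which is again tame. By (G) and Lemma 3.7, $J_i'$-holomorphic curves subconverge in $X$ to points of $Z$ when $J_i'\to J$. Spanning the cokernel is an open condition. Hence $\tau$ is admissible for all $J'$ in a neighbourhood of $J$.

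Let $J_t$, for $t$ in an open interval $I$, be a path in this neighbourhood. The solutions form a space $Z_I$, proper over $I$. The thickened solutions form an oriented orbifold $\tilde Z_I$, locally a product over $I$. Put
$$\zeta=[\tilde Z_I]\cap f^*\mathrm{Th}(F)\in H_{d+1}(Z_I).$$
Let $\delta_t\in H^1_{\{t\}}(I)$ be dual to the point $t$. The local product structure gives $[\tilde Z_I]\cap\delta_t=[\tilde Z_t]$. By Proposition 6.1 it follows that $\zeta\cap\delta_t=\mathcal{GW}^{J_t}_{R,g,k}$.

The image of $\zeta$ under the proper map $Z_I\to Y\times I$ has the form $\gamma\times[I]$. So all the classes $\mathcal{GW}^{J_t}_{R,g,k}$ map to the same $\gamma\in H_d(Y)$. ⋄

### 6.3 The semi-positive case

We recall the definition from [RuTi, §§2–3]. It assumes that $M$ is semi-positive and $2g+k\ge3$.

There is a finite cover $P\to\overline{\mathcal M}_{g,k}$ by a normal projective variety with quotient singularities. It carries a family of stable curves, embedded in a projective space $\mathbb P$. We write $\deg P$ for the degree of the cover as a map to the orbifold. Let $P^\circ\subset P$ be the nonsingular Zariski open set over which the curves are smooth and have the generic automorphism group.

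An inhomogeneous term $\nu$ is an antilinear homomorphism $T\mathbb P\to TM$ over $\mathbb P\times M$. A *stable $(J,\nu)$-map* consists of $(C,\mathbf x,u)$, a point $q\in P$, and a stabilization map $\phi$ from $C$ onto the curve over $q$. One requires
$$\bar\partial_Ju=\nu(\phi,u)\circ d\phi,$$
with $u$ non-constant on unstable components. Applied to graphs, (G) holds for such maps as well.

For a dense set of pairs $(J,\nu)$, Ruan and Tian prove the following.

1. The solutions with smooth domain and $q\in P^\circ$ form a transversely cut out $d$-manifold $Z^\circ$. It is oriented by homotopy of the linearization to a complex linear operator.
2. The image of all other solutions in $P\times M^k$ has dimension at most $d-2$, and is missed by generic cycles of codimension $d$.
3. Take a generic cycle dual to the pull-back of a class $\eta\in H^d(Y)$. The signed number of its intersections with $Z^\circ$ does not depend on the generic pair.

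Their invariant for $\eta$ is this number divided by $\deg P$.

**Theorem 6.3.** *The Ruan–Tian invariant for $\eta$ equals $\langle(\mathrm{st},\mathrm{ev})^*\eta,\ \mathcal{GW}^J_{R,g,k}\rangle$.*

*Proof.* Let $X_P$ be the space of stable curves in $M$ together with a pair $(q,\phi)$. Its local models are those of $X$ with $B$ replaced by the space $B_P$ of triples $(b,q,\phi)$. By (P) this is an analytic space, finite over $B$ of degree $\deg P$.

Let $B_P^\circ\subset B_P$ be the part where $C_b$ is smooth and $q\in P^\circ$. It is a complex manifold, because $B\to\overline{\mathcal M}_{g,k}$ is a submersion where $C_b$ is smooth. Its complement lies over a proper analytic subset of $B$, so it has real codimension at least two.

The map $\phi$ is holomorphic on the total space over $B_P$. Thus $d\phi$ is bounded, and continuous off the nodes. By the rules following Definition 2.1, $\nu(\phi,u)\circ d\phi$ is a tame section, with $B_P$ and $\nu$ as parameters.

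We can now repeat the proof of Theorem 6.2 on $X_P$, with the same $\tau$. Use a path $(J_t,\nu_t)$ near $(J,0)$ that runs from $(J,0)$ at $t=0$ to a generic pair at $t=1$. The thickening is now locally a finite quotient of $B_P\times I\times\mathbb R^e$. It is an oriented orbifold over $B_P^\circ$, so it has a fundamental class by 1.2. The identity $[\tilde Z_I]\cap\delta_t=[\tilde Z_t]$ is one of top degree, and may be checked over $B^\circ_P$. We obtain classes $\zeta_t=\zeta\cap\delta_t$, all with the same image in $H_d(P\times M^k)$.

At $t=0$ the thickening is the pull-back of $\tilde Z$. It is finite over $\tilde Z$ of degree $\deg P$. By the projection formula, $\zeta_0$ maps to $\deg P\cdot\mathcal{GW}^J_{R,g,k}$.

At $t=1$ we claim that $\zeta_1$ restricts to $[Z^\circ]$ on $Z^\circ$. This is a local assertion. Near a point of $Z^\circ$ the domains are smooth and stable, so no additional points are needed. After trivializing the family, the equation is a smooth Fredholm section over the Banach manifold of pairs $(q,u)$.

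By Lemma 1.2 we may replace $\tau$ there by a fixed finite dimensional space of smooth forms of type (3.1). The thickening is then a smooth manifold, and by (1) its section $f$ is transverse with zero set $Z^\circ$. The orientation of 5.3 is the one in (1). This proves the claim.

Finally, $P\times M^k$ is a rational homology manifold, so the pull-back of $\eta$ can be supported on a generic dual cycle. By (2) this cycle meets the solutions only in $Z^\circ$, and it meets $Z^\circ$ transversely. Hence $\langle\eta,\zeta_1\rangle$ is the number in (3). It equals
$$\langle\eta,\zeta_0\rangle=\deg P\cdot\langle(\mathrm{st},\mathrm{ev})^*\eta,\ \mathcal{GW}^J_{R,g,k}\rangle.$$
⋄

Theorems 6.2 and 6.3 are statements 3 and 4, so Theorem 0.1 is proved.
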